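# A short proof of local well-posedness for the Chern–Simons–Higgs and Chern–Simons–Dirac equations in Fourier–Lebesgue spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of Pecher's theorem that the Chern–Simons–Higgs and Chern–Simons–Dirac systems in Lorenz gauge are locally well-posed in $\widehat H^{s,r}$ for $1<r\le2$ and $s>\frac3{2r}-\frac12$. Both systems, including the gauge field, are written as Dirac equations. All nonlinear estimates then follow from one convolution inequality, proved by Hölder's inequality and an area computation in the plane.

## 1. Introduction

### The theorem

On $\mathbb R^{1+2}$ with metric $\eta=\operatorname{diag}(1,-1,-1)$, let $A_\mu$ be real, $D_\mu=\partial_\mu-iA_\mu$ and $\epsilon_{012}=1$. The Chern–Simons equations in Lorenz gauge are
$$
\partial_\mu A_\nu-\partial_\nu A_\mu=\epsilon_{\mu\nu\lambda}J^\lambda,\qquad \partial^\mu A_\mu=0. \tag{1}
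$$
They are coupled to one of the matter equations
$$
D_\mu D^\mu\phi=-\phi V'(|\phi|^2),\qquad J^\lambda=\tfrac2\kappa\operatorname{Im}(\bar\phi D^\lambda\phi), \tag{CSH}
$$
$$
i\gamma^\mu D_\mu\psi=m\psi,\qquad J^\lambda=-\tfrac2\kappa\,\psi^\dagger\gamma^0\gamma^\lambda\psi. \tag{CSD}
$$
Here $\kappa>0$, $m\ge0$, $V$ is a real polynomial of degree at most three, and $(\gamma^0,\gamma^1,\gamma^2)=(\sigma^3,i\sigma^2,-i\sigma^1)$ in terms of the Pauli matrices. The data are $A_\mu(0)=a_\mu$, together with $(\phi,\partial_t\phi)(0)=(f,g)$ or $\psi(0)=\psi_0$.

Write $p=r'$, $\langle x\rangle=1+|x|$ and $\zeta=(\tau,\xi)$. Put $N=\langle\xi\rangle$ and $L=\langle|\tau|-|\xi|\rangle$. The spaces $\widehat H^{\sigma,r}$ and $X^{\sigma,b}$ have the norms
$$
\|f\|_{\widehat H^{\sigma,r}}=\|N^\sigma\hat f\|_{L^p(\mathbb R^2)},\qquad \|u\|_{\sigma,b}=\|N^\sigma L^b\tilde u\|_{L^p(\mathbb R^3)},
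$$
where $\tilde u$ is the space-time Fourier transform. We write $X^{\sigma,b}[0,T]$ for the space of restrictions. For $b\ge0$, splitting according to the sign of $\tau$ shows that this is exactly the space $X^r_{\sigma,b,+}[0,T]+X^r_{\sigma,b,-}[0,T]$ of [P].

**Theorem** ([P, Theorems 1.1 and 1.2]). *Let*
$$
1<r\le2,\qquad s>s_0:=\frac3{2r}-\frac12,\qquad b=\frac12+\frac1{2r}+\varepsilon,\qquad 0<3\varepsilon\le\min\Big(s-s_0,\frac1{2p}\Big).
$$
*Let $a_\mu\in\widehat H^{s,r}$, and let $(f,g)\in\widehat H^{s+1/2,r}\times\widehat H^{s-1/2,r}$, respectively $\psi_0\in\widehat H^{s,r}$. Assume the constraint $\partial_1a_2-\partial_2a_1=J^0(0)$, where $J^0(0)$ is $\frac2\kappa\operatorname{Im}(\bar f(g-ia_0f))$, respectively $-\frac2\kappa|\psi_0|^2$.*

*Then there is $T>0$, depending on the data only through their norms, such that (1) coupled to (CSH), respectively (CSD), has a unique solution with*
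$$
A_\mu,\psi\in X^{s,b}[0,T],\qquad \phi\in X^{s+1/2,b}[0,T],\qquad \partial_t\phi\in X^{s-1/2,b}[0,T]. \tag{2}
$$
*The solution is continuous in time with values in the data space, and it is a locally Lipschitz function of the data.*

### Previous results

For $r=2$ and $s>1/4$, local well-posedness is due to Huh and Oh [HO], who improved the result of Selberg and Tesfahun [ST] for (CSH). Okamoto [O] also treated (CSD). Pecher [P] extended the result to $1<r\le2$. As $r\to1$, his exponent approaches the scaling exponent $2/r-1$.

In the $L^2$ setting, Cho and Hong later reached $B^{1/4}_{2,1}$ for (CSD) [CH1] and treated non-abelian (CSH) for $s>1/4$ [CH2]. Both papers rely on Selberg's bilinear estimates [S].

For $r<2$ we know of no proof other than that of [P]. It starts from the half-wave formulation of [HO], uses a Hodge decomposition and several kinds of null form, and reduces to more than twenty product estimates. Most of these are checked separately near $r=1$ and at $r=2$, and then interpolated. They rest on the results of Foschi–Klainerman [FK], the product theorem of D'Ancona–Foschi–Selberg [DFS2], and the bilinear restriction estimates of [S] and Grigoryan–Tanguay [GT].

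### What is new

The theorem is Pecher's, and our contribution is the proof. It has three ingredients.

1. **One equation (§2).** The system (1) is a Dirac equation for the matrix $A_\mu\gamma^\mu$. After this rewriting, the only null forms in either system are the matrix product and the determinant.
2. **One estimate (§3).** A single convolution inequality, proved directly for every $r$, gives all the estimates, from quadratic to quintic.
3. **One scale of spaces (§4).** A slightly enlarged iteration space lets us treat the null forms without splitting into half-waves. Every solution in the class (2) belongs to it on interior time intervals, which gives uniqueness in the whole class.

No bilinear estimate, interpolation theorem, transfer principle or abstract well-posedness theorem is quoted. The linear estimate and the propagation of the constraint are proved as well.

Several ideas are borrowed. The Hölder argument and the integration over confocal conics follow [FK], and were used in Fourier–Lebesgue spaces in [G2, GN]. Almost orthogonal decompositions and the angle bound in Lemma 4 are standard; see [S]. Spinorial null structure comes from [DFS1]. A related first-order form of the Lorenz gauge was used for the monopole equation by Bournaveas and Candy [BC]; see also [T]. Lemma 3 adapts the usual linear argument [GTV, G1].

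**Remark.** One ingredient of the arXiv version of [P] fails for $r$ near $1$. Its Proposition 2.5 asserts that $\|uv\|_{0,0}\lesssim\|u\|_{\alpha_1,b}\|v\|_{\alpha_2,b}$ whenever $\alpha_j\ge0$ and $\alpha_1+\alpha_2>\frac3{2r}$. Let $\tilde u$ be the indicator of $\{|\tau-|\xi||\le2,\ \lambda\le|\xi|\le2\lambda\}$, and let $v=\bar u$. Then $\widetilde{uv}\gtrsim\lambda^2$ for $|\zeta|\le\frac12$, which forces $\alpha_1+\alpha_2\ge\frac4r-2$. This exceeds $\frac3{2r}$ when $r<\frac54$. The proof below covers that range too.

### Conventions

Put $\rho=1/r$ and $\delta=(1-\rho)/2$. Then
$$
s_0=\rho-\delta,\qquad b=\rho+\delta+\varepsilon=1-\delta+\varepsilon<1 .
$$
Implicit constants may depend on $r,s,\varepsilon,\kappa,m,V$, and we drop factors of $2\pi$. Since $br>1$ and $s>2/r-1$, Hölder's inequality gives
$$
X^{\sigma,b}\subset C(\mathbb R;\widehat H^{\sigma,r}),\qquad \widehat H^{s+\sigma,r}\subset H^\sigma . \tag{3}
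$$

The equations are understood in distributions, with $D_\mu D^\mu\phi$ in its Lorenz gauge form $\Box\phi-2i\partial_\mu(A^\mu\phi)-A^\mu A_\mu\phi$. Products are the continuous extensions of pointwise products of Schwartz functions. In the class (2), the quadratic products are defined by (3) and the others by Corollary 2. By (3) and $H^{1/2}\subset L^4$, the tempered distribution $J^0(0)$ depends continuously on the data.

## 2. Both systems are Dirac equations

After a unitary change of basis in $\mathbb C^2$ that permutes the Pauli matrices cyclically, the matrices $\Gamma^\mu=i\gamma^\mu$ are real:
$$
\Gamma^0=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\Gamma^1=\begin{pmatrix}0&-1\\-1&0\end{pmatrix},\qquad
\Gamma^2=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
Identifying scalars with multiples of the identity, we have $\Gamma^\mu\Gamma^\nu=-\eta^{\mu\nu}+\epsilon^{\mu\nu\lambda}\Gamma_\lambda$. Let $\mathcal D=\Gamma^\mu\partial_\mu$, so that $\mathcal D^2=-\Box$.

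Every real $2\times2$ matrix field can be written uniquely as $\mathbf A=\chi+A_\mu\Gamma^\mu$, and
$$
\mathcal D\mathbf A=-\partial^\mu A_\mu+\big(\partial^\lambda\chi+\epsilon^{\mu\nu\lambda}\partial_\mu A_\nu\big)\Gamma_\lambda . \tag{4}
$$
Thus **(1) is the equation $\mathcal D\mathbf A=J^\lambda\Gamma_\lambda$ with $\chi=0$.** We shall solve for a general real matrix $\mathbf A$ and deduce $\chi=0$ from the constraint.

Let $\mathbf A^\sharp=\chi-A_\mu\Gamma^\mu$ be the adjugate of $\mathbf A$. If $\mathbf A_1,\mathbf A_2$ are the columns of $\mathbf A$, then
$$
\mathbf A^\sharp v=\big(\det(v,\mathbf A_2),\ \det(\mathbf A_1,v)\big)^{\mathsf T}. \tag{5}
$$

**The Dirac system.** For (CSD) we solve
$$
\mathcal D\mathbf A=-\tfrac4\kappa\operatorname{Re}(\psi\psi^\dagger)\Gamma^0,\qquad
\mathcal D\psi=m\psi+\tfrac i2(\mathbf A-\mathbf A^\sharp)\psi . \tag{6}
$$
Real and imaginary parts are taken entrywise. The second equation is the matter equation in (CSD). The right side of the first is $J^\lambda\Gamma_\lambda$: it is traceless, and every traceless matrix $B$ equals $-\frac12\operatorname{tr}(B\Gamma^\lambda)\Gamma_\lambda$.

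**The Higgs system.** For (CSH) we use the matrix $\Phi=(\mathcal D+1)\phi$. It determines $\phi$ through a spatial multiplier of order $-1$:
$$
\phi=\mathcal R\Phi:=\tfrac12(1-\Delta)^{-1}\operatorname{tr}\big((1-\Gamma^1\partial_1-\Gamma^2\partial_2)\Phi\big).
$$
We now let $\Phi$ be an arbitrary complex matrix field, *define* $\phi=\mathcal R\Phi$, and solve
$$
\mathcal D\mathbf A=\tfrac2\kappa\big(\operatorname{Im}(\Phi\bar\phi)-|\phi|^2A_\mu\Gamma^\mu\big),\qquad \mathcal D\Phi=\Phi-G, \tag{7}
$$
where
$$
G=2iq+\big(A^\mu A_\mu+1-V'(|\phi|^2)\big)\phi,\qquad q=\tfrac12\operatorname{tr}(\mathbf A^\sharp\Phi)-\chi\phi .
$$
If $\Phi=(\mathcal D+1)\phi$ with $\phi$ smooth, then $q=A^\mu\partial_\mu\phi$. The system (7) then reads $\mathcal D\mathbf A=J^\lambda\Gamma_\lambda$ and $(\Box+1)\phi=G$. The latter is the matter equation in (CSH) in Lorenz gauge.

The matrix data are $\mathbf A(0)=a_\mu\Gamma^\mu$ and $\Phi(0)=f+g\Gamma^0+\partial_1f\,\Gamma^1+\partial_2f\,\Gamma^2$.

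## 3. The convolution estimate

Let $\zeta_0=\zeta_1+\zeta_2$, and let $N_j,L_j$ be the values of $N,L$ at $\zeta_j$. Define
$$
n=\min_jN_j,\qquad M=\min(N_1,N_2),\qquad Q=\frac{N_1N_2}{N_0},
$$
$$
\ell=\min(L_1,L_2),\qquad H=\max(L_1,L_2),\qquad \Lambda=\max_jL_j,\qquad \theta=\Big(\frac\Lambda n\Big)^{1/2}.
$$
The triangle inequality shows that the two largest $N_j$ are comparable, and that
$$
Q\sim M^2/n\ge M,\qquad L_0\le2H+2M. \tag{8}
$$

The *norm* of a kernel $K(\zeta_1,\zeta_2)\ge0$ is the best constant $C$ in
$$
\Big\|\int K\,f_1(\zeta_1)f_2(\zeta_0-\zeta_1)\,d\zeta_1\Big\|_{L^p_{\zeta_0}}\le C\|f_1\|_p\|f_2\|_p .
$$
We call $K$ *admissible* if its norm is finite. By Hölder's inequality and Fubini's theorem, the norm is at most
$$
\sup_{\zeta_0}\Big(\int K^r\,d\zeta_1\Big)^\rho. \tag{9}
$$

**Lemma 1.** *The following kernel is admissible:*
$$
K_*=\frac{W^\rho}{Q^{s_0+\varepsilon}\,n^\delta},\qquad\text{where}\quad W=\frac{\theta+\theta^2}{H\,\ell^{1+\varepsilon r}}.
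$$

*Proof.* By symmetry assume $N_1\le N_2$, so that $M=N_1$. Restrict $n$ and $M$ to dyadic intervals. We show that the restricted kernel $W^\rho$ has norm
$$
\lesssim(M\log2M)^\rho\,(M/n)^{2\rho-1}\sim Q^{s_0}n^\delta(\log2M)^\rho. \tag{10}
$$
The remaining factor $Q^{-\varepsilon}\lesssim M^{-\varepsilon}$ then allows us to sum over dyadic $n\le M$.

Cut the range of $\xi_1$ into $O(M/n)$ pieces $S$ of area $O(Mn)$. We use either annuli of width $\sim n$ or sectors of angle $\sim n/M$. When $\xi_1\in S$, the frequency $\xi_2$ lies in a set $S^*$, and the sets $S^*$ have bounded overlap. Indeed, if $M\sim n$ we may take $S^*=\mathbb R^2$. Otherwise $|\xi_0|\lesssim n$, and we take the $O(n)$-neighbourhood of $-S$.

Since $p\ge2$ and $1-2/p=2\rho-1$, Hölder's inequality gives
$$
\sum_S\|1_Sf_1\|_p\|1_{S^*}f_2\|_p\lesssim(M/n)^{2\rho-1}\|f_1\|_p\|f_2\|_p .
$$
We split the kernel into three cases. By (9), it suffices to prove in each case, for one of the two kinds of pieces and for every $\zeta_0$, that
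$$
\int_{\xi_1\in S}W\,d\zeta_1\lesssim M\log2M . \tag{11}
$$
Note that $\int\ell^{-1-\varepsilon r}\,d\tau_1\lesssim1$.

*Case 1: $L_0\le10(n+H)$ and $n\le2H$.* Here $\theta+\theta^2\lesssim H/n$. So the integral in (11) is $\lesssim|S|/n\lesssim M$.

In the other two cases $H\lesssim M$, by (8). At the cost of the logarithm, we may therefore restrict $H$ to a dyadic interval. Then $\theta^2\sim(L_0+H)/n$ is essentially constant. We also fix the signs of $\tau_1$ and $\tau_2$. Let $E\subset S$ be the set of those $\xi_1$ that occur in the integral. On $E$,
$$
|\tau_0-h|\lesssim H,\qquad\text{where}\quad h=\operatorname{sgn}(\tau_1)|\xi_1|+\operatorname{sgn}(\tau_2)|\xi_2| .
$$
After integrating in $\tau_1$, it remains to prove
$$
(\theta+\theta^2)\,|E|\lesssim MH. \tag{12}
$$

*Case 2: $L_0\le10(n+H)$ and $n>2H$.* Here $\theta\lesssim1$ and $|\xi_j|\sim N_j$. We use annuli. Put
$$
c=|\xi_0|,\qquad x=|\xi_1|+|\xi_2|,\qquad y=|\xi_1|-|\xi_2|.
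$$
On $E$, each of $|\xi_1|$ and $|\xi_2|$ stays in an interval of length $O(n)$, and hence so do $x$ and $y$. On either side of the line $\mathbb R\xi_0$, the pair $(x,y)$ is a system of elliptic coordinates, with area element
$$
d\xi_1=\frac{(x^2-y^2)\,dx\,dy}{4\sqrt{(x^2-c^2)(c^2-y^2)}}
=\frac{\sqrt{|\xi_1||\xi_2|}}2\Big(\frac1{x^2-c^2}+\frac1{c^2-y^2}\Big)^{1/2}dx\,dy .
$$
Therefore
$$
d\xi_1\lesssim Q^{1/2}\Big(|x-c|^{-1/2}+\big||y|-c\big|^{-1/2}\Big)\,dx\,dy .
$$
Up to sign, $h$ is one of $x,y$. Also $||h|-c|\lesssim L_0+H\lesssim n$ on $E$. Integrating out the other variable and using $Q^{1/2}n\sim Mn^{1/2}$, we get
$$
|E|\lesssim Mn^{1/2}\int_{|h-\tau_0|\lesssim H}\frac{dh}{\big||h|-c\big|^{1/2}}
\lesssim\frac{Mn^{1/2}H}{(L_0+H)^{1/2}}\sim\frac{MH}\theta .
$$
For the second inequality, the integrand is $\sim L_0^{-1/2}$ if $L_0\gg H$, and the integral is $O(H^{1/2})$ in any case. This proves (12).

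*Case 3: $L_0>10(n+H)$.* By (8), $M>5n+4H$. Hence $n=N_0$, $|\xi_1|>|\xi_0|$ and $\theta+\theta^2\lesssim M/n$. The signs of $\tau_1$ and $\tau_2$ agree, since otherwise $|\tau_0|\le|\xi_0|+2H$ and so $L_0\le n+2H$.

Thus $|h|=|\xi_1|+|\xi_1-\xi_0|$, whose radial derivative is at least $1$ where $|\xi_1|>|\xi_0|$. So $E$ meets each ray from the origin in a set of length $O(H)$. Using sectors, we obtain $|E|\lesssim nH$, which gives (12). ∎

**Corollary 2.** *The kernel*
$$
\theta\,L_0^{b-1+\varepsilon}\,Q^{-s}\,(L_1L_2)^{-b} \tag{13}
$$
*is admissible, and the following products are bounded:*
$$
\begin{aligned}
&\text{(a)}\quad X^{s,b}\cdot X^{s+1/2,b}\subset X^{s,b-1/2},\\
&\text{(b)}\quad X^{s,b-1/2}\cdot X^{s+1/2,b}\subset X^{s,b-1+\varepsilon},\\
&\text{(c)}\quad X^{s,b-1/2}\cdot X^{s,b}\subset X^{s-1/2,b-1+\varepsilon},\\
&\text{(d)}\quad X^{s+1/2,b}\cdot X^{s+1/2,b}\subset X^{s,b}.
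\end{aligned}
$$

*Proof.* By (8), $\Lambda\lesssim H\min(L_0,M)$. Hence
$$
\theta=\theta^\rho(\Lambda/n)^\delta\lesssim\theta^\rho n^{-\delta}H^\delta L_0^{\delta-2\varepsilon}M^{2\varepsilon}.
$$
Since $b-1+\varepsilon=2\varepsilon-\delta$ and $s\ge s_0+3\varepsilon$, the kernel (13) is $\lesssim K_*$.

Statements (a), (b) and (c) follow by replacing $\theta$ in (13) with the smaller quantities $(L_0/N_2)^{1/2}$, $(L_1/N_2)^{1/2}$ and $(L_1/N_0)^{1/2}$, respectively.

The kernel of (d) is at most $L_0^bM^{-1}Q^{-s}(H\ell)^{-b}$. This is $\lesssim K_*$, because $L_0^b\lesssim(n\theta^2)^\rho(HM)^{\delta+\varepsilon}$ and $n^\rho M^{\delta-1}\le n^{-\delta}$. ∎

## 4. Estimates for the Dirac operator

The symbol of $\mathcal D$ is $i\Gamma(\zeta)$, where $\Gamma(\zeta)=\zeta_\mu\Gamma^\mu$ (summation over the components of $\zeta$). Set
$$
P(\zeta)=\frac{\Gamma(\zeta)}{|\zeta|},\qquad \Theta(\zeta)=\Big(\frac L{\langle\zeta\rangle}\Big)^{1/2},\qquad\text{so that}\quad \frac{\big||\tau|-|\xi|\big|}{|\zeta|}\le\Theta^2\le1 .
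$$
For a field $U$ with values in column vectors or $2\times2$ matrices, define
$$
[U]=|\tilde U|+\Theta^{-1}|P\tilde U| .
$$
The second term measures how far $\tilde U$ is from being annihilated by the symbol. Our spaces for solutions and for right-hand sides have the norms
$$
\|U\|_{Z^\sigma}=\big\|N^\sigma L^b[U]\big\|_p,\qquad
\|F\|_{Y^\sigma}=\big\|N^\sigma L^{b-1+\varepsilon}\,\Theta\,[F]\big\|_p .
$$
Clearly $Z^\sigma\subset X^{\sigma,b}$ and $X^{\sigma,b-1+\varepsilon}\subset Y^\sigma$. Both spaces are invariant under complex conjugation and under right multiplication by constant matrices.

### The linear estimate

We have $\Gamma(\zeta)=\Gamma^0(\tau+\alpha(\xi))=(\tau-\alpha(\xi))\Gamma^0$, where $\alpha(\xi)$ is real symmetric with eigenvalues $\pm|\xi|$. Let $u_\pm$ and $v_\pm$ be the corresponding spectral projections of $U$ and $-\Gamma^0F$. The equation $\mathcal DU=F$ becomes $(\partial_t\pm i|\nabla|)u_\pm=v_\pm$, and
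$$
|P\tilde U|\sim\sum_\pm\frac{|\tau\pm|\xi||}{|\zeta|}|\tilde u_\pm|,\qquad
|P\tilde F|\sim\sum_\pm\frac{|\tau\mp|\xi||}{|\zeta|}|\tilde v_\pm| .
$$
Of the two quotients $|\tau\pm|\xi||/|\zeta|$, one is $\sim1$ and the other is at most $\Theta^2$. With $L_\pm=\langle\tau\pm|\xi|\rangle$ and $\beta=b-\frac12$, it follows that
$$
\|U\|_{Z^\sigma}\sim\sum_\pm\big\|N^\sigma L^\beta L_\pm^{1/2}\tilde u_\pm\big\|_p,\qquad
\|F\|_{Y^\sigma}\sim\sum_\pm\big\|N^\sigma L^{\beta+\varepsilon}L_\pm^{-1/2}\tilde v_\pm\big\|_p . \tag{14}
$$
The usual iteration space has the larger weight $L_\pm^b$ in place of $L^\beta L_\pm^{1/2}$.

Translating $\tau$ by $\lambda$ changes these weights by at most a power of $\langle\lambda\rangle$. So multiplication by a function in $C_c^\infty(\mathbb R_t)$ is bounded on $Z^\sigma$ and $Y^\sigma$, as it is on the $X$ spaces.

**Lemma 3.** *Let $0<T\le\frac12$, $U_0\in\widehat H^{\sigma,r}$ and $F\in Y^\sigma$. The solution of $\mathcal DU=F$, $U(0)=U_0$ on $[0,T]$ has an extension satisfying*
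$$
\|U\|_{Z^\sigma}\lesssim\|U_0\|_{\widehat H^{\sigma,r}}+T^\varepsilon\|F\|_{Y^\sigma}.
$$

*Proof.* Fix $\xi$ and a sign, and multiply by $e^{\pm it|\xi|}$. The equation becomes $u'=v$, and the weights become $L_\pm=\langle\tau\rangle$ and $L=\min(\langle\tau\rangle,\langle\tau\mp2|\xi|\rangle)$. In this proof, hats denote Fourier transforms in $t$. Put
$$
w=L^\beta\langle\tau\rangle^{1/2},\qquad B=\big\|L^{\beta+\varepsilon}\langle\tau\rangle^{-1/2}\hat v\big\|_p ,
$$
so that $L^b\le w\le\langle\tau\rangle^b$. By (14), we need an extension with $\|w\hat u\|_p\lesssim|u(0)|+T^\varepsilon B$, uniformly in $\xi$.

Take $\omega\in C_c^\infty$ equal to $1$ on $[-1,1]$, and let $k_\lambda(t)=\omega(t/T)(e^{it\lambda}-1)/(i\lambda)$. The extension is
$$
u(t)=\omega(t)u(0)+\int_{L(\lambda)>1/T}\frac{e^{it\lambda}-\omega(t)}{i\lambda}\,\hat v(\lambda)\,d\lambda+\int_{L(\lambda)\le1/T}k_\lambda(t)\,\hat v(\lambda)\,d\lambda .
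$$
The first term has the required bound because $\|w\hat\omega\|_p\lesssim1$.

For the second term, $z=1_{L>1/T}\,\hat v/\lambda$ satisfies $\|wz\|_p\lesssim T^\varepsilon B$. Since $br>1$, also $\|z\|_1\le\|w^{-1}\|_r\|wz\|_p\lesssim T^\varepsilon B$. These bounds control its two parts.

For the third term, we claim that
$$
\|w\hat k_\lambda\|_p\lesssim T^{\rho-\beta}\langle\lambda\rangle^{-1/2}\qquad\text{if }L(\lambda)\le1/T . \tag{15}
$$
We have $\hat k_\lambda(\tau)=T\big(\hat\omega(T(\tau-\lambda))-\hat\omega(T\tau)\big)/(i\lambda)$.

- If $|\lambda|\le1/T$, then $|\hat k_\lambda|\lesssim T^2\langle T\tau\rangle^{-2}$ and $w\le T^{-b}\langle T\tau\rangle$. So the norm is $\lesssim T^{\rho-\beta+1/2}$, which gives (15).
- If $|\lambda|>1/T$, then $w(\tau)\lesssim T^{-\beta}|\lambda|^{1/2}\langle T(\tau-\tau_*)\rangle$ for both $\tau_*=0$ and $\tau_*=\lambda$. Estimating the two terms of $\hat k_\lambda$ separately gives (15).

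Finally, $\beta+\varepsilon=\rho/2+2\varepsilon<\rho$, so Hölder's inequality gives
$$
\int_{L\le1/T}\langle\lambda\rangle^{-1/2}|\hat v|\,d\lambda\lesssim T^{\beta+\varepsilon-\rho}B .
$$
Together with (15), this bounds the third term by $CT^\varepsilon B$. ∎

### The null forms

The null structure comes from the fact that interacting space-time frequencies near the cone are almost parallel. Let $\theta_{jk}=(\Lambda/\min(N_j,N_k))^{1/2}$.

**Lemma 4.** *If $\zeta_0=\zeta_1+\zeta_2$ and $j\ne k$, then*
$$
\Theta(\zeta_j)\le\theta_{jk},\qquad |P(\zeta_j)\tilde U(\zeta_k)|\lesssim\theta_{jk}\,[U](\zeta_k).
$$

*Proof.* The first bound is immediate. For the second, replace $\zeta_0$ by $-\zeta_0$, so that the three frequencies sum to zero. Let $l$ be the third index. Outside a null set, write $\xi_i=\lambda_ie_i$ with $\lambda_i=\operatorname{sgn}(\tau_i)|\xi_i|$ and $|e_i|=1$. Then $|\lambda_0+\lambda_1+\lambda_2|\le3\Lambda$, and so
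$$
|\lambda_j\lambda_k|\,|e_j-e_k|^2=\big|(\lambda_j+\lambda_k)^2-\lambda_l^2\big|\le6\Lambda(|\lambda_j|+|\lambda_k|).
$$
Together with $|e_j-e_k|\le2$, this gives $|e_j-e_k|\lesssim\theta_{jk}$.

Each $\zeta_i/|\zeta_i|$ lies within $2\Theta(\zeta_i)^2$ of one of $\pm(1,e_i)/\sqrt2$. Hence $P(\zeta_j)=\pm P(\zeta_k)+O(\theta_{jk})$. Now use $|P\tilde U|\le\Theta[U]$ at $\zeta_k$. ∎

**Lemma 5.** *Let $d\in\{0,\frac12\}$. For a scalar or matrix product $UU'$, and for column vectors $u,v$,*
$$
\|UU'\|_{Y^s}\lesssim\|U\|_{Z^{s-d}}\|U'\|_{s+d,b}, \tag{16}
$$
$$
\|\det(u,v)\|_{s-d,b-1+\varepsilon}\lesssim\|u\|_{Z^{s-d}}\|v\|_{Z^s}, \tag{17}
$$
$$
\big\|N^sL^{b-1}\Theta\,\widetilde{UU'}\big\|_p\lesssim\|U\|_{s-d,b}\|U'\|_{s+d,b}. \tag{18}
$$

*Proof.* The inequality $N_1\le N_0+N_2$ implies
$$
\theta_{01}(N_1/N_2)^d+\theta_{12}(N_1/N_0)^d\lesssim\theta . \tag{19}
$$
By Lemma 4,
$$
\Theta(\zeta_0)\,[UU'](\zeta_0)\lesssim\int\theta_{01}\,[U](\zeta_1)\,|\widetilde{U'}(\zeta_2)|\,d\zeta_1 .
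$$
So (16) follows from (19) and the admissibility of (13). The same argument, using only $\Theta(\zeta_0)\le\theta_{01}$, gives (18).

For (17), use Cramer's identity $\det(x,y)z=\det(z,y)x+\det(x,z)y$ in $\mathbb C^2$. Apply $P=P(\zeta_1)$ to it, choosing a unit vector $z$ with $|Pz|\sim1$. This gives $|\det(x,y)|\lesssim|Px||y|+|x||Py|$. By Lemma 4,
$$
|\det(\tilde u(\zeta_1),\tilde v(\zeta_2))|\lesssim\theta_{12}\,[u](\zeta_1)\,[v](\zeta_2).
$$
Again (19) and (13) finish the proof. ∎

## 5. Proof of the theorem

Let $U=(\mathbf A,\psi)$ and $d=0$ for (6), and let $U=(\mathbf A,\Phi)$ and $d=\frac12$ for (7). Write either system as $\mathcal DU=\mathcal N(U)$. Put
$$
\mathcal H=\widehat H^{s,r}\times\widehat H^{s-d,r},\qquad \mathcal Z=Z^s\times Z^{s-d},\qquad \mathcal Y=Y^s\times Y^{s-d},
$$
with real first components. Let $\mathcal Z_I$ and $\mathcal Y_I$ be the spaces of restrictions to a time interval $I$.

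### Step 1. The contraction

The map $\mathcal N$ is a sum of bounded real-multilinear maps from $\mathcal Z$ to $\mathcal Y$, of degrees one to five. Indeed, $\phi=\mathcal R\Phi\in X^{s+1/2,b}$, so $|\phi|^2\in X^{s,b}$ by Corollary 2(d). The linear terms are clearly bounded, and the table lists all the others.

| Terms | Estimate |
|---|---|
| $\psi\psi^\dagger$, $\ \mathbf A\psi$, $\ \Phi\bar\phi$ | (16) |
| $\mathbf A^\sharp\psi$, $\ \operatorname{tr}(\mathbf A^\sharp\Phi)$ | (5) and (17) |
| $\chi\phi$, $\ (\phi\bar\phi)\phi$ | Corollary 2(a) |
| $(A_\mu\phi)\bar\phi$ | Corollary 2(a), then (b) |
| $(A_\mu\phi)A^\mu$, $\ \big((\phi\bar\phi)\phi\big)(\phi\bar\phi)$ | Corollary 2(a), then (c) |

A smooth time cutoff can be moved onto any factor of these maps, so the bounds pass to the restriction spaces:
$$
\|\mathcal N(U)-\mathcal N(U')\|_{\mathcal Y_I}\lesssim\big(1+\|U\|_{\mathcal Z_I}+\|U'\|_{\mathcal Z_I}\big)^4\|U-U'\|_{\mathcal Z_I}.
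$$
Since $\mathcal D$ is real, the linear solution operator preserves real first components. Lemma 3 and the contraction principle now give, for each $R$, a time $T=T(R)>0$ with the following property. Every datum with $\|U(0)\|_{\mathcal H}<R$ has a solution $U\in\mathcal Z_{[0,T]}\subset C([0,T];\mathcal H)$, and this solution is a Lipschitz function of $U(0)$.

The same estimates on short subintervals show that two solutions in $\mathcal Z_I$ with the same initial value coincide.

### Step 2. Schwartz data give smooth solutions

The weight $\langle\xi/\lambda\rangle^k$ is submultiplicative. Our multilinear estimates come from pointwise bounds on Fourier transforms, and Lemma 3 was proved for each $\xi$ separately. So all the estimates hold, with the same constants, when this weight is inserted in every norm.

Let the data be Schwartz, with norm less than $R$. For any $k$, their weighted norm is also less than $R$ once $\lambda$ is large. Step 1 therefore applies in the weighted spaces on the same interval. By uniqueness and (3), $U\in C([0,T];H^k)$ for every $k$. The equation then gives smoothness in time.

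### Step 3. Return to the original equations

First take Schwartz data $(a_\mu,\psi_0)$ or $(a_\mu,f,g)$, without imposing the constraint.

In the Higgs case, let $\phi_*$ solve $(\Box+1)\phi_*=G$ with data $(f,g)$. Both $(\mathcal D+1)\phi_*$ and $\Phi$ solve the linear equation $(\mathcal D-1)\Psi=-G$ with the same data, so they are equal. Applying $\mathcal R$ gives $\phi_*=\phi$. Thus $\phi$ has data $(f,g)$, and
$$
\Phi=(\mathcal D+1)\phi,\qquad \partial_t\phi=-\tfrac12\operatorname{tr}(\Gamma^0\Phi). \tag{20}
$$

In both cases we now have $\mathcal D\mathbf A=J^\lambda\Gamma_\lambda$. By (4),
$$
\partial^\mu A_\mu=0,\qquad \partial^\lambda\chi+\epsilon^{\mu\nu\lambda}\partial_\mu A_\nu=J^\lambda . \tag{21}
$$
By §2 the matter equation holds. For smooth fields it implies the usual conservation law $\partial_\lambda J^\lambda=0$. Taking the divergence in (21) gives $\Box\chi=0$. Since $\chi(0)=0$, the component $\lambda=0$ of (21) yields
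$$
\chi(t)=\frac{\sin(t|\nabla|)}{|\nabla|}\big(J^0(0)-\partial_1a_2+\partial_2a_1\big). \tag{22}
$$

Now approximate the data of the theorem by Schwartz data. By Step 1 the solutions converge in $\mathcal Z_{[0,T]}$. Hence (20), (21), (22) and the matter equation pass to the limit in distributions. The constraint and (22) give $\chi=0$, so (21) becomes (1).

The solution lies in the class (2), because $Z^\sigma\subset X^{\sigma,b}$, $\phi=\mathcal R\Phi$, and (20) holds. Continuity in time follows from (3), and Lipschitz dependence from Step 1.

### Step 4. Uniqueness in the class (2)

Take any solution in the class (2) with the given data. Form $U$ with $\chi=0$ and, in the Higgs case, $\Phi=(\mathcal D+1)\phi$. Then $U\in C([0,T];\mathcal H)$. We claim that on every compact interval $I\subset(0,T)$, the field $U$ belongs to $\mathcal Z_I$ and solves $\mathcal DU=\mathcal N(U)$. Choose $\omega\in C_c^\infty(0,T)$ equal to $1$ near $I$.

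For $|\zeta|\ge1$ we have $\Theta^{-1}|\zeta|^{-1}\sim\Theta L^{-1}$, and for $|\zeta|\le1$ we have $\Theta\sim1$. Hence
$$
\|u\|_{Z^s}\lesssim\|u\|_{s,b}+\big\|N^sL^{b-1}\Theta\,\widetilde{\mathcal Du}\big\|_p .
$$
Apply this to $u=\omega\mathbf A$ and, in the Dirac case, to $u=\omega\psi$. By the equations, $\mathcal Du$ is a sum of linear terms, quadratic terms covered by (18), and, in the Higgs case, the cubic term covered by Corollary 2(a) and (b). These estimates involve only $X$ norms of the factors. So $\omega\mathbf A,\ \omega\psi\in Z^s$, which proves the claim for (CSD).

For (CSH), the identity $\Gamma(\zeta)^2=|\xi|^2-\tau^2$ gives $[(\mathcal D+1)u]\lesssim\langle\zeta\rangle|\tilde u|$ for scalar $u$. Therefore
$$
\|(\mathcal D+1)u\|_{Z^{s-1/2}}\lesssim\|u\|_{s+1/2,b}+\|\partial_tu\|_{s-1/2,b}. \tag{23}
$$
Taking $u=\omega\phi$ shows that $U\in\mathcal Z_I$.

To obtain (7), it remains to check that $q=\partial_\mu(A^\mu\phi)$ on $I$. With $\mathbf A$ fixed, this holds for Schwartz $\phi$ by the Lorenz condition. Both sides are continuous in $\phi$ for the norm on the right of (23), by (17) and Corollary 2(a). So it holds for $\omega\phi$, and the claim is proved.

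Finally, let $U^*$ be the solution constructed above. Choose $R$ larger than the $C([0,T];\mathcal H)$ norms of $U$ and $U^*$. If $0<t_0<t<T$ and $t-t_0\le T(R)$, the uniqueness and Lipschitz statements of Step 1, applied from time $t_0$, give
$$
\|U(t)-U^*(t)\|_{\mathcal H}\lesssim\|U(t_0)-U^*(t_0)\|_{\mathcal H},
$$
with a constant independent of $t_0$. Letting $t_0\to0$ shows that $U=U^*$ up to time $\min(T,T(R))$. Repeating the argument finitely many times gives $U=U^*$ on $[0,T]$. ∎

## References

[BC] N. Bournaveas and T. Candy, *Local well-posedness for the space-time monopole equation in Lorenz gauge*, arXiv:1110.6342.

[CH1] Y. Cho and S. Hong, *Well-posedness in a critical space of Chern–Simons–Dirac system in the Lorenz gauge*, arXiv:1912.06790.

[CH2] Y. Cho and S. Hong, *Almost critical regularity of non-abelian Chern–Simons–Higgs system in the Lorenz gauge*, arXiv:2002.04154.

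[DFS1] P. D'Ancona, D. Foschi and S. Selberg, *Null structure and almost optimal local regularity for the Dirac–Klein–Gordon system*, J. Eur. Math. Soc. 9 (2007), 877–899.

[DFS2] P. D'Ancona, D. Foschi and S. Selberg, *Product estimates for wave-Sobolev spaces in 2+1 and 1+1 dimensions*, Contemp. Math. 526 (2010), 125–150.

[FK] D. Foschi and S. Klainerman, *Bilinear space-time estimates for homogeneous wave equations*, Ann. Sci. École Norm. Sup. (4) 33 (2000), 211–274.

[G1] A. Grünrock, *An improved local well-posedness result for the modified KdV equation*, Int. Math. Res. Not. 2004, no. 61, 3287–3308.

[G2] A. Grünrock, *On the wave equation with quadratic nonlinearities in three space dimensions*, J. Hyperbolic Differ. Equ. 8 (2011), 1–8.

[GN] V. Grigoryan and A. Nahmod, *Almost critical well-posedness for nonlinear wave equations with $Q_{\mu\nu}$ null forms in 2D*, Math. Res. Lett. 21 (2014), 313–332.

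[GT] V. Grigoryan and A. Tanguay, *Improved well-posedness for the quadratic derivative nonlinear wave equation in 2D*, arXiv:1308.1719.

[GTV] J. Ginibre, Y. Tsutsumi and G. Velo, *On the Cauchy problem for the Zakharov system*, J. Funct. Anal. 151 (1997), 384–436.

[HO] H. Huh and S.-J. Oh, *Low regularity solutions to the Chern–Simons–Dirac and the Chern–Simons–Higgs equations in the Lorenz gauge*, Comm. Partial Differential Equations 41 (2016), 375–397.

[O] M. Okamoto, *Well-posedness of the Cauchy problem for the Chern–Simons–Dirac system in two dimensions*, J. Hyperbolic Differ. Equ. 10 (2013), 735–771.

[P] H. Pecher, *The Chern–Simons–Higgs and the Chern–Simons–Dirac equations in Fourier–Lebesgue spaces*, arXiv:1811.08791.

[S] S. Selberg, *Bilinear Fourier restriction estimates related to the 2D wave equation*, Adv. Differential Equations 16 (2011), 667–690.

[ST] S. Selberg and A. Tesfahun, *Global well-posedness of the Chern–Simons–Higgs equations with finite energy*, Discrete Contin. Dyn. Syst. 33 (2013), 2531–2546.

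[T] A. Tesfahun, *Almost critical local well-posedness for the space-time monopole equation in Lorenz gauge*, arXiv:1308.4285.
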